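# Second harmonic sound radiation of gas bubbles without a shape-stability ceiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second harmonic yield of a monochromatically driven bubble is limited by the onset of non-spherical oscillations. It is proved here that a fast additional tone removes this limit. Any bounded smooth radial motion becomes linearly stable in all shape modes $n\ge2$ when a suitable ripple of arbitrarily small amplitude is superposed on it. The proof uses the full viscous perturbation equations, without a boundary layer approximation, and holds for every positive viscosity and surface tension. Drives without feedback are then constructed whose periodic response is both radially attracting and spherically stable. They reproduce the yield of any attracting monochromatic cycle, and in an incompressible liquid they make the stable yield of a given bubble arbitrarily large. The results are asymptotic in the strength and frequency of the added tone.

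## I. Introduction

Gas bubbles of micrometer size respond nonlinearly to diagnostic ultrasound, and their echo at twice the driving frequency distinguishes blood from tissue. Stronger pulsation gives a stronger echo, but it also amplifies distortions of the bubble surface. The design problem is to maximize the second harmonic intensity while the bubble stays spherical.

Grossmann, Hilgenfeldt, Lohse and Zomack [1] studied this problem numerically for a 3 MHz drive. They located the optimum at ambient radii of 1–1.5 µm and amplitudes of 2–2.5 atm in blood. Stronger driving made the bubble shape unstable, and in water the threshold fell to about 0.5 atm. Their test covered the modes $n=2,3$ and used a boundary layer closure [2] of Prosperetti's equations [3].

Hao and Prosperetti [4] later integrated the full equations. Liu, Calvisi and Wang [5] found in simulations of coated bubbles that a second driving frequency strengthens the harmonics and raises the instability threshold. Klapcsik [6] mapped spherical stability under two-frequency driving. These studies are numerical, and the thresholds they find are finite. The rigorous results of Lai and Weinstein [7] concern bubbles near equilibrium.

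We show that **spherical stability places no bound on the second harmonic yield once a fast tone is admitted.** Theorem 1 stabilizes an arbitrary radial motion in all shape modes at once. Theorem 2 realizes this with prescribed pressure signals.

The mechanism is Kapitza's [8]. Its use against the Rayleigh–Taylor instability of a flat interface is due to Wolf [9] and to Troyon and Gruber [10]; see [11] for recent work and [12] for rigorous stability theory of a vibrated flat layer. A pulsating bubble adds two difficulties. Its base flow stretches the vorticity at arbitrary Reynolds number, and the fast tone disturbs the radial motion itself. The first is resolved by a vorticity norm on which this stretching has no effect.

Section II constructs the radial motions and Section III gives their sound emission. Section IV proves spherical stability, and Section V discusses the scope of the results.

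## II. Rayleigh–Plesset dynamics with a fast tone

We use the radial model of [1],

$$
R\ddot R+\tfrac32\dot R^2=\frac{p(R)-P(t)-P_0}{\rho}+\frac{R}{\rho c_l}\frac{d}{dt}\big(p(R)-P(t)\big)-\frac{4\nu\dot R}{R}-\frac{2\sigma}{\rho R},\tag{1}
$$

$$
p(R)=\Big(P_0+\frac{2\sigma}{R_0}\Big)\frac{R_0^3-h^3}{R^3-h^3}.
$$

Here $P$ is the drive, $P_0$ the ambient pressure, $R_0$ the ambient radius and $h$ the van der Waals core radius. The liquid has density $\rho$, sound speed $c_l$, viscosity $\nu>0$ and surface tension $\sigma>0$. The imaging frequency $\omega$ is arbitrary, and units are fixed throughout.

A *cycle* is a solution whose period is a multiple of $2\pi/\omega$. It is *attracting* if both Floquet multipliers lie inside the unit circle. The fast frequency $\Omega$ will be an integer multiple of $\omega$. A family of cycles *ripples around $(\bar R,v)$ with speed $V$* if, uniformly in $t$,

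$$
R\to\bar R,\qquad \dot R-Vv(t)\cos\Omega t\to\dot{\bar R}\qquad(\Omega\to\infty).\tag{2}
$$

A pair of positive functions $(\bar R,v)$ is *$M$-bounded* if both functions, their reciprocals and their first two derivatives are bounded by $M$.

We use the standard averaging theorem [13]. Consider a smooth system $\dot y=F(y,t,\Omega t)$ that is periodic in both time arguments, and let $\bar F$ be the mean of $F$ over the last one. A near-identity substitution turns the system into an $O(1/\Omega)$ perturbation, in $C^1$, of $\dot y=\bar F(y,t)$. An attracting cycle of the averaged system is therefore the uniform limit of attracting cycles of the full system.

**Proposition 1.** *Let $\bar R$ be an attracting cycle of (1) for $P=P_a\cos\omega t$. For every $V$, the drive*

$$
P=P_a\cos\omega t-\tfrac34\rho V^2-\rho c_lV\cos\Omega t
$$

*has, for large $\Omega$, attracting cycles that ripple around $(\bar R,1)$ with speed $V$.*

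*Proof.* Put $\dot R=U+V\cos\Omega t$. The terms proportional to $\Omega$ in (1) cancel, which leaves a system for $(R,U)$ of the form above. The mean of $\frac32\dot R^2$ is $\frac32U^2+\frac34V^2$, and the constant in $P$ cancels the excess. All other fast terms have zero mean. The averaged system is thus (1) with $P=P_a\cos\omega t$. ∎

Proposition 1 concerns (1) as it stands. That equation is physically reliable only for $\Omega R/c_l\ll1$, so we also treat the case in which the incompressible limit is taken first.

Let $c_l=\infty$ and $P=P_{\rm slow}(t)+\rho\Omega B(t)\sin\Omega t$. The substitution $\dot R=U+(B/R)\cos\Omega t$ again removes the terms proportional to $\Omega$. Averaging gives

$$
\mathcal R[R]=\frac{p(R)-P_{\rm slow}}{\rho}-\frac{B^2}{4R^2},\qquad
\mathcal R[R]:=R\ddot R+\tfrac32\dot R^2+\frac{4\nu\dot R}{R}+\frac{2\sigma}{\rho R}+\frac{P_0}{\rho}.\tag{3}
$$

An attracting cycle $\bar R$ of (3) therefore yields attracting cycles obeying (2), with $Vv=B/\bar R$.

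The last term of (3) lowers the radial stiffness. The next two constructions overcome this in different ways. Both use the variable $s=R^{5/2}$, for which $\ddot s=\frac52R^{1/2}(R\ddot R+\frac32\dot R^2)$. Time averages are denoted by $\langle\cdot\rangle_t$.

**Proposition 2 (any given bubble).** *Let $c_l=\infty$ and $h>0$. Fix $R_0$, $P_a$, $\varepsilon>0$ and a continuous $2\pi/\omega$-periodic target $R_1(t)\ge h$. For every large $V$ there is a smooth periodic envelope $B$ such that*

$$
P=P_a\cos\omega t-\tfrac14\rho V^2+\rho\Omega B(t)\sin\Omega t
$$

*has, for large $\Omega$, attracting cycles that ripple with speed $V$ around a pair $(\bar R,v)$. This pair is $M$-bounded with $M$ independent of $V$, and $\langle|\bar R^3-R_1^3|\rangle_t<\varepsilon$.*

*Proof.* Choose a smooth periodic $R_*\ge h$ that equals $h$ on a short interval $I$ and has $\langle|R_*^3-R_1^3|\rangle_t<\varepsilon/2$. Put $\bar R=R_*+d$ with $c_*/V\le d\le d_0$. Here $d_0$ is small enough to give the stated error, and $c_*>0$ is fixed below. Define

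$$
B=Vv\bar R,\qquad v^2=1+\frac4{V^2}\Big(\frac{p(\bar R)-P_a\cos\omega t}{\rho}-\mathcal R[\bar R]\Big).
$$

Then $\bar R$ solves (3).

Since $R_*-h\ge0$, we have $\dot R_*^2\le2\sup|\ddot R_*|\,(R_*-h)$. Hence $p(\bar R)=O(1/d)$, and its first two time derivatives are $O(1/d^2)$. It follows that $v=1+O(1/V)$ and that the pair is $M$-bounded, uniformly in $d$ and $V$.

In the variable $s$, the linearization of (3) is

$$
\ddot y+\frac{4\nu}{\bar R^2}\dot y+ky=0,\qquad k=-\frac{1}{\rho\bar R}\frac{dp}{dR}(\bar R)-\frac{V^2v^2}{2\bar R^2}+O(1).
$$

For $d=d_0$ and large $V$ we have $k<0$, so a nonzero solution has at most one zero. On $I$, the quantity $-dp/dR$ is at least a constant times $d^{-2}$. We can therefore fix $c_*$ so that $k\ge V^2$ on $I$ when $d=c_*/V$. For large $V$, Sturm comparison then gives every solution at least two zeros per period.

The mean rotation angle of $(y,\dot y)$ per period is continuous in $d$. It is $0$ at one end of the range and at least $\pi$ at the other, so it equals $\pi/2$ for some $d$. A real multiplier would force this angle to be a multiple of $\pi$. The multipliers are thus complex conjugates. Their product is $\exp(-\oint4\nu\bar R^{-2}dt)<1$, so the cycle is attracting. ∎

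The last construction needs neither an envelope nor a static pressure. For $0<\mu<4/27$, let $u(\theta)>2/3$ solve $u^3-u^2=\mu\cos\theta$.

**Proposition 3 (two pure tones).** *Let $c_l=\infty$ and $h=0$, and fix any length $L$. For large $V$, choose $R_0$ by $(P_0+2\sigma/R_0)R_0^3=\frac14\rho V^2L^3$. Then*

$$
P=\tfrac14\mu\rho V^2\cos\omega t+\rho\Omega VL\sin\Omega t
$$

*has, for large $\Omega$, attracting cycles that ripple around $(\bar R,L/\bar R)$ with speed $V$. Moreover $\bar R\to L/u(\omega t)$ in $C^2$ as $V\to\infty$.*

*Proof.* Equation (3) becomes $\ddot s+b(s)\dot s=V^2F(s,t)+F_1(s)$. Here $b=4\nu/R^2$, $F_1$ is independent of $V$, and

$$
F=\tfrac58R^{1/2}\big[(L/R)^3-(L/R)^2-\mu\cos\omega t\big].
$$

The function $F$ vanishes at $s_0=(L/u)^{5/2}$, where $k:=-\partial_sF>0$. Put $b_0=b(s_0)$, $s_1=(F_1(s_0)-\ddot s_0-b_0\dot s_0)/k$ and $s=s_0+V^{-2}s_1+y$. With $|y|_V^2=\dot y^2+V^2ky^2$ we obtain

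$$
\ddot y+\big(b_0+O(V^{-2})\big)\dot y+\big(V^2k+O(1)\big)y=O(V^{-2})+O(|y|_V^2).
$$

The last term has Lipschitz constant $O(|y|_V)$ in this norm.

For the homogeneous linear equation, the function

$$
Y=k^{-1/2}\big[|y|_V^2+(b_0+\dot k/2k)\,y\dot y\big]
$$

satisfies $\dot Y=-(b_0+O(1/V))Y$. That equation is therefore exponentially stable in $|\cdot|_V$, uniformly in large $V$. The contraction principle gives a periodic solution with $|y|_V=O(V^{-2})$, and hence $\ddot y=O(1/V)$. The linearization about this solution has the same form, so it is attracting. ∎

## III. Sound emission of rippled bubbles

At distance $r$ the bubble radiates the pressure $(\rho/3r)\,d^2(R^3)/dt^2$. With the normalization of [1], the intensity of the $k$th harmonic of a cycle is

$$
I_k[R]=\Big(\frac{\rho k^2\omega^2}{3r}\Big)^2\,\big|\langle R^3e^{ik\omega t}\rangle_t\big|^2.\tag{4}
$$

For fixed $k$ this is continuous in $R^3$ with respect to the $L^1$ norm. By (2), the ripple does not change $I_k$ in the limit $\Omega\to\infty$.

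The cycles of Proposition 1 therefore reproduce the monochromatic values of $I_1$ and $I_2$. Those of Proposition 2 approximate the values of any target. The choice $R_1^3=h^3+L^3(1+\cos2\omega t)$ makes $I_2$ as large as desired.

For Proposition 3, letting first $\Omega$ and then $V$ tend to infinity gives

$$
I_2\to\Big(\frac{4\rho\omega^2L^3c_2}{3r}\Big)^2,\qquad c_2=\frac1{2\pi}\int_0^{2\pi}\frac{\cos2\theta}{u(\theta)^3}\,d\theta=3\mu^2+O(\mu^4).\tag{5}
$$

The constant $c_2$ is positive for every admissible $\mu$. Indeed, $u$ is an increasing concave function of $u^3-u^2$, so $u^{-3}=\psi(\mu\cos\theta)$ with $\psi''>0$. Two integrations by parts give $c_2=\frac{\mu^2}{6\pi}\int_0^{2\pi}\psi''(\mu\cos\theta)\sin^4\theta\,d\theta$.

The incident field does not supply the second harmonic. The drives of Propositions 1 and 3 have no component at $2\omega$. In Proposition 2 that component decays faster than any power of $\Omega$, because $B$ is smooth.

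## IV. Spherical stability

Let the surface be $R(t)+a(t)Y_n$ with $n\ge2$, and put

$$
N=n(n+1),\qquad \beta=(n-1)(n+1)(n+2),\qquad\gamma=2(n+2)(2n+1).
$$

The linearized incompressible Navier–Stokes equations couple $a$ to a vorticity amplitude $T(r,t)$ through Prosperetti's system [3,4]:

$$
\begin{aligned}
&\ddot a+\Big[\frac{3\dot R}{R}+\frac{\gamma\nu}{R^2}\Big]\dot a+\Big[\frac{\beta\sigma}{\rho R^3}-(n-1)\frac{\ddot R}{R}+2(n-1)(n+2)\frac{\nu\dot R}{R^3}\Big]a\\
&\qquad=\frac{2N(n+2)\nu}{R^3}\int_R^\infty\frac{R^n}{r^n}T\,dr+\frac{N\dot R}{R^2}\int_R^\infty\Big(1-\frac{R^3}{r^3}\Big)\frac{R^n}{r^n}T\,dr,\\
&\partial_tT+R^2\dot R\,\partial_r(T/r^2)=\nu\big(\partial_r^2T-NT/r^2\big),\\
&T(R,t)+\frac2R\int_R^\infty\frac{R^n}{r^n}T\,dr=\frac2{n+1}\Big[(n+2)\dot a-(n-1)\frac{\dot R}{R}a\Big].
\end{aligned}\tag{6}
$$

The closure used in [1] replaces these integrals by boundary layer estimates. We keep them. Solutions are taken to be classical for $t>0$ and rapidly decaying in $r$, as they are when the liquid starts without vorticity. Define

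$$
E_n=n^3a^2+\dot a^2+n^3\int_R^\infty\Big(\int_r^\infty T\,dr'\Big)^2r^2\,dr .
$$

We call $R(t)$ *spherically stable* if, for all $n\ge2$, every solution obeys $E_n(t)\le CE_n(0)$ with $C$ independent of $n$, and $a,\dot a\to0$ as $t\to\infty$.

**Theorem 1.** *For every $M$ there is a $V_0$, depending only on $M$, $\nu$ and $\sigma/\rho$, with the following property. For each $V\ge V_0$ there is a $\delta>0$ such that $R\in C^2$ is spherically stable whenever $(\bar R,v)$ is $M$-bounded and, for all $t\ge0$,*

$$
|R-\bar R|\le\delta,\qquad|\dot R-\dot{\bar R}-Vv\cos\Omega t|\le\delta,\qquad\Omega\ge1/\delta.\tag{7}
$$

An example is $R=\bar R+(V/\Omega)\sin\Omega t$ with large $\Omega$. The motion $\bar R$ need not be small or periodic.

### Scaled equations

Put $x=r/R$ and $d\tau=\nu\,dt/R^2$, and let a prime denote $d/d\tau$. Introduce

$$
q=\frac{R\dot R}{\nu},\quad\Lambda=\frac{\sigma R}{\rho\nu^2},\quad\alpha=R^{1/2}a,\quad\eta=\frac{R^{5/2}}{\nu}\Big(\dot a-(n-1)\frac{\dot R}{R}a\Big),\quad w=\frac{R^{5/2}}{\nu}T .
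$$

Brackets and norms now refer to $L^2(1,\infty)$. We call $\langle k,w\rangle$ a *moment* if $k/x\in L^2$. Two moments are $m=\langle x^{-n},w\rangle$ and $j=\langle x^{-n}-x^{-n-3},w\rangle$.

The acceleration $\ddot R$ drops out, and (6) becomes the case $\kappa=0$ of

$$
\begin{aligned}
\alpha'&=\eta+(n-\tfrac12)q\alpha,\\
\eta'&=-\big[(n-\tfrac12)q+\gamma\big]\eta-\big[(n^2-1)(q^2+\kappa)+\beta\Lambda+4\beta q\big]\alpha+2N(n+2)m+Nqj,\\
w'&=\mathsf Lw+q\big[\tfrac32w+\partial_x\big((x-x^{-2})w\big)\big],\qquad\mathsf L=\partial_x^2-N/x^2,\\
w(1)&=g-2m,\qquad g=\tfrac{2(n+2)}{n+1}\eta+2(n-1)q\alpha .
\end{aligned}\tag{8}
$$

The additional stiffness $\kappa(\tau)\ge0$ will represent the mean square of the ripple. For a smooth bounded kernel with $\chi(1)=0$, integration by parts gives

$$
\langle\chi,w\rangle'=\langle\mathsf L\chi,w\rangle+\chi_x(1)(g-2m)+q\big\langle\tfrac32\chi-(x-x^{-2})\chi_x,\,w\big\rangle.\tag{9}
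$$

### A vorticity norm that is not stretched

Set

$$
\Theta(x)=\int_x^\infty w,\qquad\Theta_1=\Theta(1),\qquad W=\tfrac12\|x\Theta\|^2,\qquad X=\|xw\|.
$$

**Lemma 1.** *We have*

$$
W'=-\mathcal Q[w]+\Theta_1g,\tag{10}
$$

*where the quadratic form $\mathcal Q$ does not involve $q$, and*

$$
\mathcal Q\ge\frac{X^2}{n+1}+\frac{\|\Theta\|^2}{5}\quad(n\ge2),\qquad\mathcal Q\ge X^2+\frac{n^2\|\Theta\|^2}{6}\quad(n\ge12).
$$

*Proof.* By (8),

$$
\Theta'=\int_x^\infty\mathsf Lw+q\big[\tfrac32\Theta+(x-x^{-2})\Theta_x\big].
$$

The coefficient of $q$ in $W'$ is $\frac32\int x^2\Theta^2+\frac12\int(x^3-1)(\Theta^2)_x=0$.

With $\varphi(x)=\int_1^xy^2\Theta(y)\,dy$, the remainder is $\langle\varphi,\mathsf Lw\rangle=\Theta_1w(1)+\langle\mathsf L\varphi,w\rangle$. Insert $w=-\Theta_x$ and integrate by parts. This gives (10) with

$$
\mathcal Q=X^2+(N-1)\|\Theta\|^2-2N\langle\Theta,\varphi/x^3\rangle-\Theta_1^2+2\Theta_1m .
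$$

Now $2\langle\Theta,\varphi/x^3\rangle=\int(\varphi^2)_xx^{-5}=5\|\varphi/x^3\|^2$. By Cauchy–Schwarz, $\|\varphi/x^3\|\le\frac25\|\Theta\|$. Therefore

$$
\mathcal Q\ge X^2+(N/5-1)\|\Theta\|^2-(\Theta_1-m)^2 .
$$

Finally, $\Theta_1-m=\langle1-x^{-n},w\rangle=n\langle x^{-n-1},\Theta\rangle$. These two expressions give

$$
(\Theta_1-m)^2\le\Big(1-\frac2{n+1}+\frac1{2n+1}\Big)X^2,\qquad(\Theta_1-m)^2\le\frac n2\|\Theta\|^2 .
$$

The first yields the bound for $n\ge2$, and the second the bound for $n\ge12$. ∎

In the next two lemmas, derivatives of functionals are computed from the first two lines of (8), from (9) and from (10). The resulting expressions are estimated for arbitrary $(\alpha,\eta,w)$, and the boundary condition is not used again. Mixed terms are added to the energy in the usual manner of hypocoercivity arguments [14]. The sign $\asymp$ denotes bounds in both directions up to constant factors.

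### High modes

Put $K=(n^2-1)\kappa+\beta\Lambda$ and $\mathcal D=n^2\eta^2+n^3X^2+n^5\|\Theta\|^2$.

**Lemma 2.** *Let $A\ge1$, $\lambda>0$ and $A_*=A+A^2/\lambda$. Suppose that $|q|\le A$, $\Lambda\ge\lambda$, $|\Lambda'|\le A\Lambda$ and $|\kappa'|\le A\kappa$. For $n\ge C_0A_*$ there is a functional $\mathcal L$ with*

$$
\mathcal L\asymp\eta^2+n^3W+(K+A_*n^3)\alpha^2,\qquad\mathcal L'\le-c\,\mathcal D-nK\alpha^2 .
$$

*All constants are absolute. In particular, they do not depend on the size of $\kappa$.*

*Proof.* We enlarge $C_0$ as needed, so that $n$ is large compared with $1$, $A$ and $A^2/\lambda$.

*Step 1: energy.* Let $G=\frac12\eta^2+\frac12n^3W$, and put $e_1=n|\eta|$, $e_2=n^{3/2}X$, $e_3=n^{5/2}\|\Theta\|$. We have $|m|\le X/\sqrt{2n}$ and $\Theta_1^2=2\langle\Theta,w\rangle\le2\|\Theta\|X$. By Lemma 1, the terms of $G'$ that contain neither $q$ nor $\alpha$ are at most

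$$
-4e_1^2-\tfrac12e_2^2-\tfrac1{12}e_3^2+\big(\sqrt2+O(1/n)\big)e_1\big(e_2+\sqrt{e_2e_3}\big).
$$

Observe that

$$
\sqrt2\,e_1(e_2+\sqrt{e_2e_3})\le4e_1^2+\tfrac14(e_2^2+e_2e_3),
$$

and that $\frac14e_2^2-\frac14e_2e_3+\frac1{12}e_3^2$ is positive definite. Without the $O(1/n)$ term, the expression above is thus negative whenever $(e_1,e_2,e_3)\ne0$. By homogeneity it is at most $-c\mathcal D$ for large $n$.

In $(G+\frac12K\alpha^2)'$ the terms $K\alpha\eta$ cancel. Since $|j|\le Cn^{-3/2}X$ and $|\Theta_1|\le Cn^{-2}\mathcal D^{1/2}$, the remaining terms are bounded by

$$
CA\mathcal D/n+CAn^2|\alpha|\mathcal D^{1/2}+AnK\alpha^2 .
$$

Using $K\ge\lambda n^3$, we find

$$
(G+\tfrac12K\alpha^2)'\le-\tfrac c2\mathcal D+C_1A_*nK\alpha^2.\tag{11}
$$

*Step 2: damping of $\alpha$.* Take $\chi=x^{2-n}-x^{-n}$. Then $\mathsf L\chi=-(4n-2)x^{-n}$ and $\chi_x(1)=2$. For $\ell=\langle\chi,w\rangle$, equation (9) reads

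$$
\ell'=-(4n+2)m+2g+q\tilde\ell,
$$

where $\tilde\ell$ is the last moment in (9). Define

$$
d_n=\frac{N(n+2)}{2n+1},\qquad\Gamma=\frac{2(n+2)(2n^2+1)}{2n+1},\qquad\xi=\frac{\eta+d_n\ell}{\Gamma}.
$$

The moment $m$ cancels from $\xi'$, and (8) gives

$$
(\alpha+\xi)'=-\frac{K+(n^2-1)q^2}{\Gamma}\alpha+q\Big[\frac{3+6n-6n^2}{2(2n^2+1)}\alpha+\frac{Nj+d_n\tilde\ell-(n-\frac12)\eta}{\Gamma}\Big].\tag{12}
$$

The kernel satisfies $|\chi|\le2(x-1)x^{1-n}$ and $|\chi_x|\le2(1+n(x-1))x^{-n}$. Also $\int_1^\infty(x-1)^kx^{2-2n}dx=O(n^{-k-1})$ for $k\le4$. Hence

$$
|\ell|+|\tilde\ell|\le Cn^{-3/2}X,\qquad|\ell|=|\langle\chi_x,\Theta\rangle|\le Cn^{-1/2}\|\Theta\|.
$$

It follows that $|\xi|\le Cn^{-3}\mathcal D^{1/2}$ and $|\xi|\le Cn^{-2}G^{1/2}$.

The functional $\mathcal C=\frac12\alpha^2+\alpha\xi$ has derivative $\alpha(\alpha+\xi)'+\xi\alpha'$. By (12),

$$
\mathcal C'\le-\frac K\Gamma\alpha^2+CA^2\alpha^2+\frac{C\mathcal D}{n^4}\le-c_*\frac{K\alpha^2}{n^2}+\frac{C\mathcal D}{n^4},\tag{13}
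$$

with an absolute constant $c_*>0$.

*Step 3: combination.* Put $b=(C_1+1)A_*/c_*$ and

$$
\mathcal L=G+\tfrac12K\alpha^2+bn^3\mathcal C .
$$

Since $b/n$ is small, (11) and (13) give the claimed decay. The equivalence follows from

$$
bn^3|\alpha\xi|\le\tfrac12G+Cb^2n^2\alpha^2\le\tfrac12G+\tfrac14bn^3\alpha^2 .\qquad∎
$$

For $\kappa=0$, Lemma 2 bounds the degree of any unstable mode in terms of the radius and wall velocity alone, however large the acceleration at collapse. This also controls the short Faraday waves that the ripple could excite.

### Low modes

Put $\mathcal E=\eta^2+V^2\alpha^2+X^2+\|\Theta\|^2$.

**Lemma 3.** *Fix $n\ge2$, and let $\kappa=\frac12V^2f^2$ and $\zeta=f'/f$. Suppose that $f$, $1/f$, $|\zeta|$, $|q|$, $|q'|$ and $\Lambda$ are at most $A$. Suppose also that $|\zeta-\bar\zeta|\le1$ for a function with $|\bar\zeta|,|\bar\zeta'|\le A$. If $V$ is large, depending only on $n$ and $A$, there is a functional with*

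$$
\mathcal L\asymp\eta^2+V^2\alpha^2+W,\qquad\mathcal L'\le-c\,\mathcal E .
$$

*Proof.* Constants here depend on $n$ and $A$. Put

$$
z=\sqrt{(n^2-1)\kappa}\;\alpha,\qquad\vartheta=(n-\tfrac12)q+\tfrac12(\bar\zeta+\gamma),\qquad F=\tfrac12(\eta^2+z^2)+\vartheta\alpha\eta .
$$

Since $\alpha=O(\mathcal E^{1/2}/V)$, equation (8) gives $(\alpha\eta)'=\eta^2-z^2+O(\mathcal E/V)$. Consequently

$$
f\,(F/f)'=\tfrac12(\bar\zeta-\zeta-\gamma)\eta^2+\tfrac12(\zeta-\bar\zeta-\gamma)z^2+\eta\big[2N(n+2)m+Nqj\big]+O(\mathcal E/V).
$$

Now $\gamma\ge40$. Adding (10) and using Lemma 1, we get

$$
(F/f+W)'\le-c\mathcal E+\eta\sum_{i=1}^3b_i\langle k_i,w\rangle+O(\mathcal E/V).
$$

The three moments are $m$, $j$ and $\Theta_1$. The coefficients $b_i$ and their derivatives are bounded.

Choose $\chi_i\in C_c^\infty(1,\infty)$ with $\|(k_i-\chi_i)/x\|$ so small that replacing $k_i$ by $\chi_i$ costs at most $c\mathcal E/2$. This choice is independent of $V$. By (9), $|\langle\chi_i,w\rangle'|\le CX$. As $\eta=\alpha'-(n-\frac12)q\alpha$, it follows that

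$$
\eta\,b_i\langle\chi_i,w\rangle=\big(\alpha b_i\langle\chi_i,w\rangle\big)'+O(\mathcal E/V).
$$

Moreover $|\langle\chi_i,w\rangle|=|\langle\partial_x\chi_i,\Theta\rangle|\le CW^{1/2}$. For large $V$, the functional

$$
\mathcal L=F/f+W-\alpha\sum_ib_i\langle\chi_i,w\rangle
$$

therefore has both properties. ∎

### Proof of Theorem 1

Take $\delta\le\min(1,1/2M)$, and let $\tau$ be the time defined by the true radius $R$. Introduce the slow coefficients

$$
\bar q=\frac{\bar R\dot{\bar R}}{\nu},\quad\bar\Lambda=\frac{\sigma\bar R}{\rho\nu^2},\quad f=\frac{\bar Rv}{\nu},\quad\bar\kappa=\frac{V^2f^2}{2},\quad\bar\zeta=\frac{\bar R^2\dot f}{\nu f}.
$$

For small $\delta$ they satisfy the hypotheses of Lemmas 2 and 3, with $A$ and $\lambda$ independent of $V$.

*Choice of constants.* Lemma 2 treats the slow system for all $n\ge n_0$, where $n_0$ is independent of $V$. Choose $V_0$ so that Lemma 3 treats $2\le n<n_0$. Now fix $V\ge V_0$. From here on, constants may depend on $V$, but not on $\delta$ or $\Omega$.

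The true coefficients satisfy $|q|\le C$ and $\Lambda'=q\Lambda$. Lemma 2 with $\kappa=0$ therefore applies directly to the true system for all $n\ge n_1$, where $n_1$ is independent of $\delta$ and $\Omega$. Only finitely many modes remain.

*The remaining modes.* Fix $n<n_1$, and let $\mathcal L$ be the functional built from the slow coefficients. It is a constant multiple of $W$ plus a quadratic form in $\alpha$, $\eta$ and moments to which (9) applies. The formulas for $\mathcal L'$ are affine in the three quantities $q$, $q^2+\kappa$ and $\Lambda$ of (8). Along a true solution we thus have

$$
\mathcal L'\le-c\mathcal E+\sum_{i=1}^3\Delta_i\mathcal B_i,\qquad\Delta_1=q-\bar q,\quad\Delta_2=q^2-\bar q^2-\bar\kappa,\quad\Delta_3=\Lambda-\bar\Lambda .
$$

Each $\mathcal B_i$ is a quadratic form in $\alpha$, $\eta$ and finitely many moments. Its coefficients and their derivatives are bounded. This is where it matters that $q$ enters (10) only through $g$.

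The $\Delta_i$ are bounded. We may therefore replace all kernels in the $\mathcal B_i$ by kernels in $C_c^\infty(1,\infty)$, chosen independently of $\delta$, at a total cost of $c\mathcal E/4$. By (8) and (9), the new forms obey

$$
|\tilde{\mathcal B}_i|\le C(\alpha^2+\eta^2+W),\qquad|\tilde{\mathcal B}_i'|\le C\mathcal E .
$$

By (7), $\Delta_3=O(\delta)$ and

$$
\Delta_1=Vf\cos\Omega t+O(\delta),\qquad\Delta_2=2V\bar qf\cos\Omega t+\bar\kappa\cos2\Omega t+O(\delta).
$$

Let $e(t)$ and $\dot e(t)$ be bounded, and let $k\in\{1,2\}$. Since $(R^{-2})'=-2qR^{-2}$ is bounded,

$$
e\cos k\Omega t=\Big(\frac{\nu e\sin k\Omega t}{k\Omega R^2}\Big)'+O(1/\Omega).
$$

Thus $\Delta_i=D_i'+O(\delta)$ with $D_i=O(\delta)$. For small $\delta$, the corrected functional $\tilde{\mathcal L}=\mathcal L-\sum_iD_i\tilde{\mathcal B}_i$ satisfies

$$
\tilde{\mathcal L}\asymp\alpha^2+\eta^2+W,\qquad\tilde{\mathcal L}'\le-\tfrac c2\mathcal E .
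$$

One value of $\delta$ serves all $n<n_1$.

*Conclusion.* Every mode now has a nonincreasing functional equivalent to $E_n$, with constants uniform in $n$. Also $\int^\infty(\alpha^2+\eta^2+X^2)\,d\tau<\infty$. By (8), the functions $\alpha^2$ and $\eta^2$ are integrable together with their derivatives, so they tend to zero. Hence $a,\dot a\to0$. ∎

### Stable second harmonic yield

**Theorem 2.** *For any $\nu,\sigma,\omega>0$, the drives of Section II produce attracting, spherically stable cycles with the following yields.*

*(a) In (1), the values of $I_1$ and $I_2$ of any attracting monochromatic cycle are reproduced to any accuracy, for the same bubble and the same $P_a$.*

*(b) For $c_l=\infty$ and any fixed bubble with $h>0$, the values of $I_1$ and $I_2$ of any continuous $2\pi/\omega$-periodic target $R_1\ge h$ are reproduced to any accuracy. In particular, the stable second harmonic yield of that bubble is unbounded.*

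*(c) For $c_l=\infty$ and $h=0$, two pure tones and a suitable $R_0$ attain the yield (5) to any accuracy, for every $L$ and every $0<\mu<4/27$.*

*Proof.* In each of Propositions 1–3 the pair $(\bar R,v)$ is $M$-bounded with $M$ independent of large $V$. Fix a large $V\ge V_0$, and then take $\Omega$ so large that (2) implies (7). Theorem 1 gives spherical stability, and Section III gives the yields. ∎

## V. Summary and conclusions

The shape instability that fixes the optimum of [1] can be suppressed by the drive. A ripple of wall speed $V$ adds the mean stiffness $(n^2-1)V^2/2R^2$ to mode $n$ while leaving the low harmonics of the volume almost unchanged. Within the model of [1], every attracting cycle becomes usable, including those beyond 2.5 atm, and in water as well as in blood. The stability statement covers all shape modes and retains the full vorticity field.

The results have the following limits.

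- Stability is linear, and no decay rate is claimed. Translation ($n=1$), coatings and gas diffusion are not treated.
- Numerical values of $V_0$ and $\delta$ are not determined.
- Theorem 2(a) takes $\Omega$ beyond the range in which (1) faithfully describes compressibility, and it uses a static tension.
- Theorem 2(b) uses a static tension, a tuned envelope that steers the motion, and a short stay near the hard core.
- Theorem 2(c) needs none of these devices, but it uses a large, strongly compressed bubble of ideal gas.

A rough estimate, which is not part of the proofs, indicates the scales involved. The ripple should have $V\gtrsim\omega R$ to compete with the slow acceleration, and $\nu\Omega\gg V^2$ to avoid Faraday waves. For a 1 µm bubble at 3 MHz in blood, this suggests $V\gtrsim20$ m/s, a second tone well above 20 MHz, and pressures of several MPa or more. How much of the gain survives at clinically admissible pressures remains open.
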